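\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Globally Convergent Invariant Kalman Filters on Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The invariant extended Kalman filter converges locally under the conditions
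of the linear theory. We show that it can fail globally, by locking on a
half-turn attitude error from an open set of initial conditions. We then
correct it by terms which vanish with the innovation. For the group-affine
systems of navigation (attitude, pose, inertial navigation, SLAM), the
corrected filter, in information form, converges from \emph{every} initial
condition. The covariances are arbitrary within bounds, and the only
observability assumption is Kalman's condition on the \emph{linearized}
system. Unobservable directions are allowed. Convergence is exponential under
a controllability condition, and the response to small noise is that of the
Kalman--Bucy filter up to second order terms.
\end{abstract}

\section{Introduction}

Bonnabel, Martin and Rouchon \cite{BMR} showed that the error equation of an
observer on a Lie group can be made independent of the trajectory, and they
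tuned the gains on its linearization. Tuning them by a Riccati equation gives
the invariant extended Kalman filter (IEKF) \cite{B07}. Barrau and Bonnabel
\cite{BB17} proved that for group-affine systems the IEKF is stable around any
trajectory, under the assumptions of the linear case. The linear theorem
\cite{KB} is global, whereas theirs is local. This paper removes that
restriction for the main class of systems to which the IEKF is applied.

So far global properties have mostly been obtained by leaving the Kalman
framework. Complementary and synchronous observers \cite{MHP,vGHM,SvGB}
converge almost globally, but their gains are not the Kalman gains of a
prescribed noise model. Other designs run a linear filter in a larger space
and reconstruct the state afterwards \cite{AH,LS,BTFB}, which may require more
observability than the IEKF does (see \cite{LS,Berk}). One can also linearize
a Kalman filter along the output of a separate global observer, when one is
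available \cite{JF}. For attitude alone, almost global convergence is known
for special cases of the multiplicative filter \cite{Jen} and for a matrix
Fisher filter \cite{WGZ}. The closest work is that of van Goor and Mahony
\cite{vGM}, who point out the trade-off between local optimality and global
stability. They track a constrained critical point of a quadratic value
function in an embedding space, and apply this to quaternion attitude
estimation. Convergence is shown there by simulation.

Our main result (theorems \ref{main:thm} and \ref{opt:thm}) is that there is
no such trade-off on the groups $\mathrm{SE}_K(3)$ of one rotation and $K$
vectors. We add $K$ scalar states and three explicit terms to the IEKF. The
Lyapunov identity of the linear Kalman filter then holds exactly, whatever the
size of the error, and observability of the linearization implies global
convergence.

Several ingredients are borrowed. Vector measurements are known to give linear
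constraints on a quaternion \cite{CBO} or a dual quaternion \cite{SRNC}. For
$K=2$ our algebra is that of the trident quaternions \cite{OW}. Riccati
equations for implicit outputs appear in \cite{AH,vGM}, and norm-constrained
quadratic updates in \cite{Psi}. Of the three added terms, one is a midpoint
output matrix as in \cite{EqF}, and one is a covariance reset (see
\cite{MBSB}). For $K=0$ and isotropic sensors our equations are exactly those
of the second-order minimum-energy (GAME) filter \cite{ZTM}, whose almost
global convergence is thus a special case of theorem \ref{main:thm}. To our
knowledge the filter for $K\geq 1$ and the convergence theorems are new.

Section \ref{gen:sec} treats systems which lift to a linear equation with a
homogeneous linear constraint. We study a Riccati equation from which the
smallest eigenvalue is continuously subtracted, and prove its global
convergence and robustness. Section \ref{nav:sec} specializes to
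$\mathrm{SE}_K(3)$, where we show that the lift costs no observability and
that the filter takes the form of an IEKF. Section \ref{ex:sec} gives
applications and two counterexamples: the IEKF itself is not almost globally
convergent, and the main theorem cannot extend to unknown gyroscope biases.

\section{Kalman filters for systems with a linear lift}\label{gen:sec}

Signals are defined for $t\geq0$ and are piecewise continuous and right
continuous. Matrices carry the operator norm. The letter $c$ denotes a positive
constant which may change from line to line. It depends only on the constants
in the assumptions, never on the initial condition of the filter.

\subsection{Filter and dissipation identity}

\subsubsection{The lifted system}
Let $V=V_0\oplus V_1$ be an orthogonal sum of Euclidean spaces, $D$ the
projector on $V_0$, and $\Gamma=\{\psi:|D\psi|=1\}$. We allow $V_1=0$. Suppose
the state is represented, up to a scalar factor, by a vector $\psi\in V$ with
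\begin{equation}\label{lift:eq}
 \dot\psi=A(t)\psi,\qquad C(t)\psi=0,
\end{equation}
where $A(t)V_1\subset V_1$, that is $DA=DAD$. The matrices $A$ and $C$ are
computed from the measured inputs and outputs. Let $\Phi(t,s)$ be the
transition matrix of $A$. Let $\UU$ be the space of solutions of
\eqref{lift:eq} on $[0,\infty)$, $\UU(t)\subset V$ the space of their values
at time $t$, and $\Pi(t)$ the orthogonal projector on $\UU(t)^\perp$. The
measurements cannot distinguish between elements of $\UU$. For all $s,\tau$,
\begin{equation}\label{quot:eq}
 \Pi(s)\Phi(s,\tau)=\Pi(s)\Phi(s,\tau)\Pi(\tau),\qquad C(s)=C(s)\Pi(s).
\end{equation}

The filter is tuned by two positive semidefinite weights $\cQ(t,\hat\psi)$ and
$\cS(t,\hat\psi)$, with $\hat\psi\in\Gamma$. They are even in $\hat\psi$ and
jointly continuous between the discontinuity times of the signals. We assume:
\begin{itemize}
\item[(H1)] $A$ and $C$ are bounded, and $c^{-1}C^TC\preceq\cS\preceq c\,C^TC$.
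\item[(H2)] Some $\upsilon\in\UU$ has $D\upsilon(0)\neq0$, and every
$\upsilon\in\UU$ satisfies
$c^{-1}|D\upsilon(0)|\leq|D\upsilon(t)|\leq c|D\upsilon(0)|$.
\item[(H3)] For some $T>0$ and all $t,\psi$,
$\ \int_t^{t+T}|C(s)\Phi(s,t)\psi|^2ds\geq c^{-1}|\Pi(t)\psi|^2$.
\item[(H4)] $|D\cQ^{1/2}|\leq c$, $\ |\cQ^{1/2}|\leq c|\hat\psi|$, and
$|\Pi\cQ^{1/2}|\leq c(1+|\Pi\hat\psi|)$.
\end{itemize}
The growth allowed in (H4) is needed because an invariant weight is unbounded
on a non-compact group.

\subsubsection{The filter in information form}
Let $\JJ$ be the set of singular positive semidefinite matrices $J$ whose
block $J_{11}$ on $V_1$ is positive definite. The \emph{estimates} of
$J\in\JJ$ are the elements of $\ker J\cap\Gamma$. They are the vectors
$(q,Lq)$, where $L=-J_{11}^{-1}J_{10}$ and $q$ is a unit vector in the kernel
of the Schur complement $J_{00}-L^TJ_{11}L$. They form a non-empty compact set.

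\begin{defn}\label{filter:def}
A solution of the filter is a locally absolutely continuous curve
$J(t)\in\JJ$ such that, almost everywhere,
\begin{equation}\label{J:eq}
 \dot J=-JA-A^TJ-J\cQ J+\cS-\lambda D .
\end{equation}
Here $\lambda(t)\in\RR$, and $(\cQ(t),\cS(t))$ is measurable and lies in the
convex hull of the pairs $(\cQ(t,\hat\psi),\cS(t,\hat\psi))$, where $\hat\psi$
ranges over the estimates of $J(t)$. Its \emph{error} $r(t)$ is the maximum of
$|\Pi(t)\hat\psi|$ over these estimates.
\end{defn}

The convex hull matters only when $\ker J$ has dimension at least two. The
scalar $\lambda$ is not free. If $\hat\psi$ is an estimate at time $t$, then
$s\mapsto\hat\psi^TJ(s)\hat\psi$ is minimal at $s=t$. Hence, almost everywhere,
\begin{equation}\label{lambda:eq}
 \lambda=\hat\psi^T\cS\hat\psi\geq0 .
\end{equation}
Since $|M\cQ^{1/2}|^2=|M\cQ M^T|$ is convex in $\cQ$, the bounds (H4) hold for
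$\cQ(t)$ with their right-hand sides maximized over the estimates.

\begin{lem}\label{exist:lem}
Assume (H1) and the first two bounds of (H4). From every $J(0)\in\JJ$ there is
a solution, and every solution extends to $[0,\infty)$. On bounded time
intervals $J$, $J_{11}^{-1}$, $\lambda$ and the estimates are bounded,
uniformly over compact sets of initial conditions.
\end{lem}
\begin{IEEEproof}
We first prove the bounds. By \eqref{J:eq} and \eqref{lambda:eq},
$\ddt\tr J\leq c(1+\tr J)$, so $J$ is bounded. As $AV_1\subset V_1$, the matrix
$\Sigma=J_{11}^{-1}$ satisfies
\[
 \dot\Sigma=A_{11}\Sigma+\Sigma A_{11}^T+[-L\ \ I]\,\cQ\,[-L\ \ I]^T
 -\Sigma\cS_{11}\Sigma .
\]
By (H4) the third term has norm at most $c(1+|L|^2)$. From
$L^TJ_{11}L\preceq J_{00}$ we get $|L|^2\leq|\Sigma||J|$. Thus
$\ddt\tr\Sigma\leq c(1+|J|)(1+\tr\Sigma)$. This bounds $\Sigma$, hence $L$,
the estimates and $\lambda$.

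Let $\cO$ be the open set of symmetric matrices $Y$ with $Y_{11}\succ0$. The
number $\mu(Y)=\min_\Gamma\psi^TY\psi$ is the least eigenvalue of the Schur
complement of $Y$. It is locally Lipschitz in $Y$, and $J=Y-\mu(Y)D\in\JJ$.
Consider on $\cO$ the differential inclusion
\begin{equation}\label{Y:eq}
 \dot Y\in\{-JA-A^TJ-J\cQ J+\cS\},
\end{equation}
with $(\cQ,\cS)$ ranging over the convex hull of definition \ref{filter:def}.
Its values are non-empty, compact and convex. It is upper semicontinuous
between discontinuity times, because the set of estimates is locally bounded
and has a closed graph. Such an inclusion has local solutions, which extend as
long as they stay in a compact set, and $(\cQ,\cS)$ can be selected measurably
\cite{Fil}. Then $J$ solves \eqref{J:eq} with $\lambda=\ddt\mu(Y)$, and the
bounds above keep $Y$ in a compact subset of $\cO$ on bounded intervals.
\end{IEEEproof}

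\subsubsection{Dissipation identity}
Let $\dot\phi=A\phi+\cQ^{1/2}w$ for some control $w$. From \eqref{J:eq},
\begin{equation}\label{diss:eq}
 \ddt\,\phi^TJ\phi=|w|^2-|w-\cQ^{1/2}J\phi|^2+\phi^T\cS\phi-\lambda|D\phi|^2 .
\end{equation}
Set $W(t)=\inf\{\upsilon(t)^TJ(t)\upsilon(t):\upsilon\in\UU,\
|D\upsilon(0)|=1\}\geq0$. Taking $w=0$ and $\phi=\upsilon$ in \eqref{diss:eq},
and using (H2), we obtain
\begin{equation}\label{W:eq}
 \int_s^t\lambda\leq c\,\bigl(W(s)-W(t)\bigr),\qquad s\leq t .
\end{equation}
Thus $W$ is non-increasing and $\lambda$ is integrable on $[0,\infty)$. In
particular $\eps(t)=\int_{t-T}^t\lambda$ tends to $0$.

\subsection{Global convergence}

\begin{lem}\label{key:lem}
Assume (H1), (H3) and (H4). There is $\eps_0>0$, independent of the solution,
such that if $t\geq T$ and $\eps(t)\leq\eps_0$, then for all $\psi\in V$
\begin{equation}\label{key:eq}
 |\Pi(t)\psi|^2\leq c\Bigl(1+\sup_{[t-T,t]}r\Bigr)^2
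 \bigl(\psi^TJ(t)\psi+\eps(t)|D\psi|^2\bigr).
\end{equation}
\end{lem}
\begin{IEEEproof}
Suprema and integrals are over $[t-T,t]$. Solve $\dot\phi=(A+\cQ J)\phi$
backward from $\phi(t)=\psi$. Put $w=\cQ^{1/2}J\phi$ and
$\cI=\int(|w|^2+\phi^T\cS\phi)$. Since $J(t-T)\succeq0$, \eqref{diss:eq} gives
\[
 \cI\leq\psi^TJ(t)\psi+\eps(t)\sup|D\phi|^2 .
\]
As $D\dot\phi=DAD\phi+D\cQ^{1/2}w$, we have
$\sup|D\phi|^2\leq c(|D\psi|^2+\cI)$. For $\eps_0$ small it follows that
\begin{equation}\label{I:eq}
 \cI\leq c\bigl(\psi^TJ(t)\psi+\eps(t)|D\psi|^2\bigr).
\end{equation}
Let $\phi_0(s)=\Phi(s,t)\psi$. Then
$\phi_0(s)-\phi(s)=\int_s^t\Phi(s,\tau)\cQ^{1/2}w\,d\tau$. By \eqref{quot:eq}
and the last bound of (H4), $|C(\phi_0-\phi)|^2\leq c(1+\sup r)^2\cI$. Also
$\int|C\phi|^2\leq c\,\cI$ by (H1). Using \eqref{quot:eq} and (H3),
\[
 |\Pi(t)\psi|^2\leq c\,|\Pi(t-T)\phi_0(t-T)|^2\leq c\int|C\phi_0|^2
 \leq c(1+\sup r)^2\cI ,
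\]
and \eqref{I:eq} concludes.
\end{IEEEproof}

For a rate of convergence we need controllability when the error is small:
\begin{itemize}
\item[(H5)] There is $r_0>0$ such that, along any solution with $r\leq r_0$ on
$[t-T,t]$, one has
$\int_{t-T}^t|\cQ(s)^{1/2}\Phi(t,s)^Tb|^2ds\geq c^{-1}|b|^2$ for all
$b\perp\UU(t)$.
\end{itemize}
Both (H3) and (H5) persist when $T$ is increased, so we use the same $T$.

\begin{thm}\label{gen:thm}
Under (H1)--(H4), $r(t)\to0$ along every solution of the filter. If (H5) also
holds, then $r(t)=O(e^{-\gamma t})$, with $\gamma>0$ independent of the
solution.
\end{thm}
\begin{IEEEproof}
Apply \eqref{key:eq} to the estimates. For $t$ large,
\begin{equation}\label{r:eq}
 r(t)\leq c\sqrt{\eps(t)}\,\Bigl(1+\sup_{[t-T,t]}r\Bigr).
\end{equation}
Choose $t_1$ such that this holds with $c\sqrt{\eps(t)}\leq1/2$ for $t\geq t_1$.
The number $M(t)=\sup_{[0,t]}r$ is finite by lemma \ref{exist:lem}, and
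$M(t)\leq\max\{M(t_1),(1+M(t))/2\}$. Hence $r\leq\max\{M(t_1),1\}$ at all
times, and \eqref{r:eq} gives $r(t)\to0$. For $t$ large, \eqref{r:eq} and
\eqref{W:eq} now yield
\begin{equation}\label{rW:eq}
 r(t)^2\leq c\bigl(W(t-T)-W(t)\bigr).
\end{equation}

Assume (H5) and let $t$ be large. Let $\hat\psi$ be an estimate at time $t-T$
and put $\rho=r(t-T)$. By \eqref{quot:eq},
$|\Pi(t)\Phi(t,t-T)\hat\psi|\leq c\rho$. By (H5) there is a control with
$\int|w|^2\leq c\rho^2$ which steers $\dot\phi=A\phi+\cQ^{1/2}w$ from
$\phi(t-T)=\hat\psi$ to a point $\phi(t)\in\UU(t)$. By \eqref{quot:eq} and
(H4), $|\Pi\phi|\leq c\rho$ along the way, so $\phi^T\cS\phi\leq c\rho^2$.
Then \eqref{diss:eq} gives $\phi(t)^TJ(t)\phi(t)\leq c\rho^2$. Moreover
\[
 |D\phi(t)-D\Phi(t,t-T)(I-\Pi(t-T))\hat\psi|\leq c\rho ,
\]
so $|D\phi(t)|\geq c^{-1}$ by (H2). Normalizing $\phi(t)$, and using (H2) again
and \eqref{rW:eq},
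\[
 W(t)\leq c\,r(t-T)^2\leq c\bigl(W(t-2T)-W(t)\bigr).
\]
Thus $W(t)\leq\frac{c}{1+c}W(t-2T)$ for $t$ large, and \eqref{rW:eq} concludes.
\end{IEEEproof}

There is no conflict with the topological obstruction to global stabilization
\cite{BhB}. The state of the filter is $J$, and the estimate may jump when
$\ker J$ has dimension two or more.

\subsection{Robustness}

\begin{thm}\label{rob:thm}
Assume (H1), (H3) and $c^{-1}I\preceq\cQ\preceq cI$. Assume that $\UU$ is
spanned by one solution $\psi_*$, with $c^{-1}\leq|D\psi_*|\leq|\psi_*|\leq c$.
Run the filter with matrices $A',C'$ such that $A'V_1\subset V_1$,
$|A'-A|\leq\nu$ and $|C'-C|\leq\nu$, the weight $\cS$ being now comparable to
$C'^TC'$. There are $t_0,\nu_0,\gamma>0$, independent of $J(0)$, such that for
$\nu\leq\nu_0$ and $t\geq t_0$
\[
 r(t)\leq c\,(\nu+e^{-\gamma t}),
\]
the kernel of $J(t)$ is a line, and its other eigenvalues lie in $[c^{-1},c]$.
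\end{thm}
\begin{IEEEproof}
We have $\ddt\tr J\leq c-c^{-1}(\tr J)^2$, so $|J(t)|\leq c$ for $t\geq1$. Let
now $W=\psi_*^TJ\psi_*$. Since $\dot\psi_*=A'\psi_*+O(\nu)$ and
$C'\psi_*=O(\nu)$, Young's inequality gives
\begin{equation}\label{Wn:eq}
 \dot W\leq-c^{-1}\bigl(|J\psi_*|^2+\lambda\bigr)+c\nu^2 .
\end{equation}
As $|J\psi_*|\geq c^{-1}W$, we get $W(t)\leq c(\nu+1/t)$ whatever $W(0)$ is.
Integrating \eqref{Wn:eq} gives $\eps(t)\leq c(W(t-T)+\nu^2)$.

In the proof of lemma \ref{key:lem}, define $\phi$ with $A'$ and $\phi_0$ with
$A$. The bound \eqref{I:eq} is unchanged, and now
$\sup|\phi|^2\leq c(|\psi|^2+\cI)$. The perturbations add at most
$c\nu\sup|\phi|$ to $|\phi_0-\phi|$ and to $|C\phi|$. Hence, for $t$ large and
$\nu$ small, both independently of $J(0)$,
\begin{equation}\label{keyn:eq}
 |\Pi(t)\psi|^2\leq c\bigl(\psi^TJ(t)\psi+(\eps(t)+\nu^2)|\psi|^2\bigr).
\end{equation}
After a fixed time we thus have $J\succeq c^{-1}I$ on the hyperplane
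$\psi_*^\perp$, so the second eigenvalue of $J$ is at least $c^{-1}$. The
first one is $0$, hence $J^2\succeq c^{-1}J$. Now \eqref{Wn:eq} gives
$\dot W\leq-c^{-1}W+c\nu^2$, so $W$ and $\eps$ are at most
$c(\nu+e^{-\gamma t})^2$. Finally apply \eqref{keyn:eq} to an estimate
$\hat\psi$. Since $|D\hat\psi|=1$ and $\hat\psi-\Pi\hat\psi\in\RR\psi_*$, we
have $|\hat\psi|\leq c(1+|\Pi\hat\psi|)$, and the bound on $r$ follows.
\end{IEEEproof}

\subsubsection*{Example}
In homography estimation $x\in\mathrm{SL}(3)$, $\dot x=xu(t)$, and one measures
the directions $y_i$ of $x^{-1}b_i$ for known unit vectors $b_i$. Take
$V=V_0=\RR^{3\times3}$, $A\psi=\psi u$ and $C_i\psi=b_i\times\psi y_i$. The
solutions of $\dot\psi=A\psi$ are $x(kI+\xi)$, where $k$ is constant,
$\tr\xi=0$ and $\dot\xi=[\xi,u]$. This is the linearized system. If $x$ and $u$
are bounded, $|C_i\psi|$ is comparable to the norm $|y_i\times\xi y_i|$ of the
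linearized output. So uniform observability of the linearization gives (H2)
and (H3) with $\UU=\RR x$, and both theorems apply.

\section{Group-affine dynamics with left or right equivariant outputs}
\label{nav:sec}

\subsection{Invariant filter and error equation}

\subsubsection{The system and its linearization}
Let $K\geq0$. The group $G=\mathrm{SE}_K(3)$ consists of the pairs $x=(R,X)$
with $R\in\mathrm{SO}(3)$ and $X=(X_1,\dots,X_K)\in(\RR^3)^K$. Its law is
$(R,X)(R',X')=(RR',X+RX')$ and its identity is $e$. Operations on $K$-tuples
are componentwise. For $F\in\RR^{K\times K}$ and $m\in\RR^K$ we write
$(FX)_j=\sum_kF_{jk}X_k$ and $m\cdot X=\sum_jm_jX_j$. With $\omega^\times$ the
matrix of $v\mapsto\omega\times v$, consider
\begin{align}
 \dot R&=\Omega^\times R+R\,\omega^\times,\qquad
 \dot X=\Omega\times X+FX+Ra+g,\label{dyn:eq}\\
 \alpha_i&=R\beta_i+m_i\cdot X,\qquad i=1,\dots,n .\label{out:eq}
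\end{align}
The signals $\Omega,\omega,\alpha_i,\beta_i\in\RR^3$, $a,g\in(\RR^3)^K$, $F$
and $m_i$ are known functions of time. The sensor may deliver $\alpha_i$ (a
left equivariant output, such as a GNSS position) or $\beta_i$ (a right
equivariant one, such as a magnetic field or a landmark seen from the body).
Both kinds can be mixed. These systems are group-affine \cite{BB17}; see
\cite{BB22} for their role in navigation. We assume that
$\omega,a,F,\beta_i,m_i$ are bounded. The state need not be bounded.

Write $\hat x^{-1}x=\exp\xi$ with $\xi=(\theta,\zeta)\in\fg=\RR^3\times(\RR^3)^K$.
The linearized system is $\dot\xi=\Lambda\xi$ with output $H\xi=(H_i\xi)_i$,
where
\begin{equation}\label{lin:eq}
 \Lambda\xi=(\theta\times\omega,\ \theta\times a+\zeta\times\omega+F\zeta),
 \qquad H_i\xi=\theta\times\beta_i+m_i\cdot\zeta .
\end{equation}
Let $\fn(t)\subset\fg$ be the space of values at time $t$ of its solutions with
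identically zero output. Our observability assumption is that, for some $T>0$,
all $t$ and all solutions,
\begin{equation}\tag{O}\label{O:eq}
 \int_t^{t+T}|H(s)\xi(s)|^2ds\geq c^{-1}\operatorname{dist}(\xi(t),\fn(t))^2 .
\end{equation}
When $\fn=0$ this is Kalman's uniform observability. It holds automatically
when $\Lambda$ and $H$ are periodic. This includes the time-invariant
linearizations which arise along the permanent trajectories of \cite{BMR}.

\subsubsection{The lift}
Identify $\RR^3$ with the imaginary quaternions. Let $V=\HH\oplus\HH^K$ be the
associative algebra with product $(q,d)(q',d')=(qq',qd'+dq')$ and unit
$\one=(1,0)$, and let $V_0=\HH$. Then $\Gamma=\{|q|=1\}$ is a group. Write its
elements as
\[
 \psi=\bigl(q,\tfrac12(\sigma+X)q\bigr),\qquad\sigma\in\RR^K,\quad
 X\in(\RR^3)^K,
\]
and set $Rv=qv\bar q$. The map $\psi\mapsto((R,X),\sigma)$ is a two-to-one
homomorphism onto $G\times\RR^K$. With $u=(\omega,a)$ and $\ell=(\Omega,g)$,
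define for $\psi=(q,d)\in V$
\begin{align*}
 A\psi&=\tfrac12(\ell\psi+\psi u)+(0,Fd), &
 C_i\psi&=\alpha_iq-q\beta_i-2m_i\cdot d,\\
 \Lambda\psi&=\tfrac12(\psi u-u\psi)+(0,Fd), &
 H_i\psi&=\tfrac12(q\beta_i-\beta_iq)+m_i\cdot d .
\end{align*}
Recall that $vv'-v'v=2v\times v'$ for imaginary $v,v'$. On $\Gamma$ the
equation $\dot\psi=A\psi$ is then \eqref{dyn:eq} together with
$\dot\sigma=F\sigma$, and
\begin{equation}\label{C:eq}
 (C_i\psi)\bar q=(\alpha_i-R\beta_i-m_i\cdot X)-m_i\cdot\sigma .
\end{equation}
So the true trajectory lifts, with $\sigma=0$, to a solution
$\psi_*(t)\in\Gamma$ of \eqref{lift:eq}.

The operator $\Lambda$ preserves the orthogonal decomposition
\begin{equation}\label{dec:eq}
 V=\RR\one\oplus\fg\oplus\RR^K ,
\end{equation}
where $\fg$ consists of the imaginary parts and $\RR^K$ of the real parts of
$d$. The pair $(\Lambda,H_i)$ vanishes on $\one$, equals \eqref{lin:eq} on
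$\fg$, and sends $\sigma\in\RR^K$ to $(F\sigma,m_i\cdot\sigma)$. Expanding the
products, for $\psi=(q,d)$ and $\psi'=(q',d')$,
\begin{align}
 \Lambda(\psi\psi')&=(\Lambda\psi)\psi'+\psi\,\Lambda\psi', &
 H_i(\psi\psi')&=(H_i\psi)q'+q\,H_i\psi',\label{leib:eq}\\
 A(\psi\psi')&=(A\psi)\psi'+\psi\,\Lambda\psi', &
 C_i(\psi\psi')&=(C_i\psi)q'-2q\,H_i\psi'.\label{leib2:eq}
\end{align}
By \eqref{leib2:eq}, the change of variables $\psi=\psi_*(t)\eta$ turns
\eqref{lift:eq} into
\begin{equation}\label{frame:eq}
 \dot\eta=\Lambda\eta,\qquad H\eta=0,
\end{equation}
with $|C\psi|=2|H\eta|$ and $|D\psi|=|D\eta|$. We call these variables the
\emph{error frame}. From now on $\Phi$, $\UU$ and $\Pi$ refer to
\eqref{frame:eq}. By \eqref{leib:eq}, $\Phi(t,s)$ is an automorphism of $V$ and
$\UU(t)$ is a subalgebra containing $\one$. Being finite-dimensional, it
contains the inverses of its invertible elements. Also $\Phi$ preserves $|q|$,
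so (H2) holds.

\subsubsection{Observability}
The lift has $K+1$ more dimensions than $G$. They require no further
assumption.

\begin{lem}\label{obs:lem}
Condition \eqref{O:eq} implies (H3) for \eqref{frame:eq}. It also implies, for
all $\eta=(q,d)$ and $\eta'=(q',d')$,
\begin{equation}\label{prod:eq}
 |\Pi(\eta\eta')|\leq c\bigl(|\Pi\eta|\,|q'|+|q|\,|\Pi\eta'|\bigr).
\end{equation}
If $\fn=0$, then $\UU=\RR\one$.
\end{lem}
\begin{IEEEproof}
Let $\|\eta\|_t^2=\int_t^{t+T}|H(s)\Phi(s,t)\eta|^2ds$. Since $H_i$ is imaginary
on $\fg$ and real on $\RR^K$, this quadratic form splits along
\eqref{dec:eq}. Likewise $\UU(t)=\RR\one\oplus\fn(t)\oplus\fn_0(t)$, where
$\fn_0(t)$ is the unobservable space of $\dot\sigma=F\sigma$ with outputs
$m_i\cdot\sigma$. For (H3) it remains to show that
$\|\sigma\|_t\geq c^{-1}|\sigma|$ when $\sigma\in\RR^K$ is orthogonal to
$\fn_0(t)$.

If $\dot\sigma=F\sigma$ and $\dot v=v\times\omega$, then
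$(0,\sigma v)=(0,(\sigma_jv)_j)$ solves the linearized system, with outputs
$(m_i\cdot\sigma)v$. Hence $\|(0,\sigma v)\|_t=|v|\,\|\sigma\|_t$. Letting $v$
run through an orthonormal frame, we see that the elements of $\fn(t)$ with
$\theta=0$ form the space $\fn_0(t)\otimes\RR^3$. In particular $\fn=0$ implies
$\fn_0=0$, which is the last assertion.

Fix $\sigma\perp\fn_0(t)$. The linear map $(\theta,\zeta)\mapsto\sigma\cdot\zeta$
from $\fn(t)$ to $\RR^3$ vanishes when $\theta=0$. So it equals $Z\theta$ for a
linear map $Z$ defined on a subspace of $\RR^3$. For
$\xi=(\theta,\zeta)\in\fn(t)$, the square
\[
 \xi^2=\bigl(-|\theta|^2,\ (-2\langle\theta,\zeta_j\rangle)_j\bigr)
\]
lies in $\UU(t)$. Its second component is therefore in $\fn_0(t)$, which gives
$\langle\theta,Z\theta\rangle=0$. Either the domain of $Z$ is a proper
subspace, or $Z$ is a skew-symmetric $3\times3$ matrix. In both cases $Z$ is
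not onto. Take a unit vector $v$ orthogonal to its range. Then
$(0,\sigma v)\perp\fn(t)$, and \eqref{O:eq} gives
$\|\sigma\|_t=\|(0,\sigma v)\|_t\geq c^{-1}|\sigma|$.

Thus (H3) holds, and $\|\eta\|_t$ is comparable to $|\Pi(t)\eta|$. By
\eqref{leib:eq} and the triangle inequality,
$\|\eta\eta'\|_t\leq\|\eta\|_t|q'|+|q|\|\eta'\|_t$, which is \eqref{prod:eq}.
\end{IEEEproof}

\subsubsection{Construction of the filter}
Let $\fa=\fg\oplus\RR^K=\one^\perp$, and let $\pi$ be the orthogonal projector
on $\fa$. We still write its elements $\xi=(\theta,\zeta)$, now with
$\zeta\in\HH^K$. Choose a process covariance $Q(t)$ on $\fa$ and a measurement
covariance $N(t,\hat R)$ on $\HH^n$, uniformly Lipschitz in $\hat R$, with
\[
 0\preceq Q\preceq cI,\qquad c^{-1}I\preceq N\preceq cI .
\]
The state of the filter is $\hat\psi=(\hat q,\hat d)\in\Gamma$, which
represents $(\hat x,\hat\sigma)$, and a positive definite matrix $P$ on $\fa$.
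The innovation $z=(z_i)_i\in\HH^n$ is
\[
 z_i=\hat q^{-1}C_i\hat\psi
 =\hat R^T(\alpha_i-m_i\cdot\hat X)-\beta_i-m_i\cdot\hat\sigma .
\]
The filter reads
\begin{equation}\label{filter:eq}
\begin{aligned}
 \ddt\hat\psi&=A\hat\psi+\tfrac12\hat\psi\,\delta,\qquad
 \delta=PH_z^TN^{-1}z,\\
 \ddt P&=\Lambda_\delta P+P\Lambda_\delta^T+Q-PH_z^TN^{-1}H_zP
 +\tfrac14\,(z^TN^{-1}z)\,PDP,
\end{aligned}
\end{equation}
where the operators $\Lambda_\delta$ and $H_z$ on $\fa$ are
\[
 \Lambda_\delta\xi=\Lambda\xi-\tfrac12\pi(\delta\xi),\qquad
 (H_z\xi)_i=H_i\xi-\tfrac12z_i\theta .
\]
The first line of \eqref{filter:eq} is a copy of the dynamics plus the
left-invariant vector field generated by $\delta$, as in \cite{BMR}. If we drop
the scalars $\hat\sigma$, replace $(\Lambda_\delta,H_z)$ by $(\Lambda,H)$ and
delete the last term, we obtain the continuous-time left IEKF.

\subsubsection{State-error dynamics}
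For $\psi\in V$ write $\hat\psi^{-1}\psi=\eta_0\one+\xi/2$, with $\eta_0\in\RR$
and $\xi\in\fa$. Define $J$, $\cS$ and $\cQ=BB^T$ by
\begin{equation}\label{weights:eq}
 \psi^TJ\psi=\xi^TP^{-1}\xi,\qquad
 \psi^T\cS\psi=|N^{-1/2}\hat q^{-1}C\psi|^2,\qquad
 Bw=\tfrac12\hat\psi\,(Q^{1/2}w),\quad w\in\fa .
\end{equation}
The map $(\pm\hat\psi,P)\mapsto J$ is a diffeomorphism onto the set of elements
of $\JJ$ whose kernel is a line, this line being $\RR\hat\psi$.

\begin{lem}\label{equiv:lem}
This map transforms \eqref{filter:eq} into \eqref{J:eq}, with
$\lambda=z^TN^{-1}z$.
\end{lem}
\begin{IEEEproof}
Let $\psi$ be any solution of $\dot\psi=A\psi$, and $\eta=\hat\psi^{-1}\psi$.
By \eqref{leib2:eq}, $\dot\eta=\Lambda\eta-\frac12\delta\eta$, and
\begin{equation}\label{err:eq}
 \dot\xi=\Lambda_\delta\xi-\eta_0\delta,\qquad
 \hat q^{-1}C\psi=\eta_0z-H_z\xi,\qquad
 |D\psi|^2=\eta_0^2+\tfrac14|\theta|^2 .
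\end{equation}
Also $B^TJ\psi=Q^{1/2}P^{-1}\xi$. With $\lambda=z^TN^{-1}z$, equations
\eqref{filter:eq} give
\begin{align*}
 \ddt\,\xi^TP^{-1}\xi
 &=-|Q^{1/2}P^{-1}\xi|^2+|N^{-1/2}H_z\xi|^2-2\eta_0z^TN^{-1}H_z\xi
 -\tfrac14\lambda|\theta|^2\\
 &=-\psi^TJ\cQ J\psi+\psi^T\cS\psi-\lambda|D\psi|^2 .
\end{align*}
The left-hand side is $\psi^T(\dot J+JA+A^TJ)\psi$, and $\psi$ is arbitrary at
any given time. This is \eqref{J:eq}, with the value of $\lambda$ imposed by
\eqref{lambda:eq}.
\end{IEEEproof}

For the true state $\psi=\psi_*$ the computation gives
\[
 \ddt\,\xi^TP^{-1}\xi=-\xi^TP^{-1}QP^{-1}\xi-z^TN^{-1}z .
\]
This is the Lyapunov identity of the linear Kalman filter, with no remainder.

\subsection{Global convergence around any trajectory}

We call \eqref{J:eq}, with the weights \eqref{weights:eq}, the
\emph{information form} of \eqref{filter:eq}. The two forms agree as long as
$P$ is finite. The information form continues if $P^{-1}$ becomes singular.
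Reading its estimate takes one linear solve and one $4\times4$ symmetric
eigenvector. We say that $x'\in G$ is \emph{indistinguishable} from $x(t)$ if
the solution of \eqref{dyn:eq} through $x'$ at time $t$ satisfies
\eqref{out:eq} at all times, with the same signals.

\begin{thm}\label{main:thm}
Let $x(t)$ be any trajectory of \eqref{dyn:eq}--\eqref{out:eq} satisfying
\eqref{O:eq}.
\begin{enumerate}
\item[(i)] From every initial condition $(\hat\psi,P)$ the information form has
a solution on $[0,\infty)$. For every solution and every choice of estimates,
there are states $x'(t)$ indistinguishable from $x(t)$ such that
$x'(t)^{-1}\hat x(t)\to e$. If $\fn=0$, then $x(t)^{-1}\hat x(t)\to e$.
\item[(ii)] Suppose that $Q\succeq c^{-1}I$, or that $\fn=0$ and
$(\Lambda,Q^{1/2})$ is uniformly controllable on $\fa$. Then the convergence is
exponential, with an exponent independent of the initial condition.
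\item[(iii)] Suppose that the sensors are isotropic:
$N=\operatorname{diag}(n_i(t)I_4)$. Then for almost every initial condition
$(\hat\psi,P)$ the ordinary differential equation \eqref{filter:eq} has a
solution on $[0,\infty)$, to which (i) and (ii) apply.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Let $M(t)$ be left multiplication by $\psi_*(t)$. We have
$\dot M=AM-M\Lambda$ and $M^TDM=D$. So $M^TJM$ solves the filter equation for
\eqref{frame:eq}, with weights $M^{-1}\cQ M^{-T}$ and $M^T\cS M$. We work in
this frame. The estimates are $\hat\eta=\psi_*^{-1}\hat\psi$, and
$Bw=\frac12\hat\eta\,(Q^{1/2}w)$. Assumption (H1) and the first two bounds of
(H4) are clear, and (H2) was noted above. Lemma \ref{obs:lem} gives (H3), and
\eqref{prod:eq} gives the last bound of (H4).

(i) By lemma \ref{exist:lem} and theorem \ref{gen:thm}, solutions exist and
$r(t)\to0$. Let $\hat\eta$ be an estimate at a large time $t$. For
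$\upsilon\in\UU(t)$, \eqref{prod:eq} gives
\[
 |\Pi(\upsilon\hat\eta)|\leq c\,r\,|D\upsilon|\leq c\,r\,|\upsilon\hat\eta| .
\]
Hence $I-\Pi$ maps $\UU(t)\hat\eta$ injectively into $\UU(t)$, and onto since
the dimensions agree. Take the preimage of $\one$ and normalize it. We obtain
$\upsilon\in\UU(t)\cap\Gamma$ with
\begin{equation}\label{gauge:eq}
 \upsilon\hat\eta=\one+\kappa,\qquad|\kappa|\leq c\,r .
\end{equation}
The point $\psi'=\psi_*(t)\upsilon^{-1}$ lies on a solution of \eqref{lift:eq}
contained in $\Gamma$. By the imaginary part of \eqref{C:eq}, its image $x'$ in
$G$ is indistinguishable from $x(t)$. Finally $\psi'^{-1}\hat\psi=\one+\kappa$,
so $x'^{-1}\hat x$ is within $cr$ of $e$. If $\fn=0$ then $\upsilon=\pm\one$
and $x'=x(t)$.

(ii) It suffices to check (H5). If $\fn=0$, then $\hat\eta=\pm\one+O(r)$ and
$\cQ=\frac14Q+O(r)$, so (H5) follows from uniform controllability. Suppose
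instead that $Q\succeq c^{-1}I$. For $b\perp\UU(t)$ put $w=\Pi(\upsilon b)\in\fa$,
with $\upsilon$ as in \eqref{gauge:eq}. By \eqref{prod:eq}, $|w|\leq c|b|$.
Since $w-\upsilon b\in\UU(t)$, we have $\Pi(\upsilon^{-1}w)=b$. By
\eqref{prod:eq} again,
\[
 |\Pi(\hat\eta w)-b|=|\Pi(\upsilon^{-1}\kappa w)|\leq c\,r\,|b| .
\]
For $r$ small, $\langle b,\hat\eta w\rangle\geq|b|^2/2$, hence
$|B^Tb|\geq c^{-1}|b|$. The bound $b^T\cQ b\geq c^{-1}|b|^2$ passes to convex
combinations. It gives (H5) because $\Phi(t,s)^T$ maps $\UU(t)^\perp$ to
$\UU(s)^\perp$.

(iii) Now $\cS$ does not depend on the estimate. Let $\mathcal Z\subset\cO$ be
the closed set where the least eigenvalue of the Schur complement is multiple.
Symmetric matrices with a multiple eigenvalue form a finite union of
submanifolds of codimension at least two, and the Schur complement is a
submersion. So $\mathcal Z$ is covered by countably many compact pieces of such
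submanifolds. On $\cO\setminus\mathcal Z$ the inclusion \eqref{Y:eq} is a
differential equation, smooth in $Y$. In the coordinates
$(\pm\hat\psi,P,\mu)$ it is \eqref{filter:eq} together with $\dot\mu=\lambda$.
By lemma \ref{exist:lem}, a solution of \eqref{filter:eq} can end in finite
time only by reaching $\mathcal Z$.

We claim that the divergence of this equation is bounded on
$\mathcal K\setminus\mathcal Z$ for every compact $\mathcal K\subset\cO$. The
derivative of $J$ in a direction $\Delta$ is
$\Delta-(\hat\psi^T\Delta\hat\psi)D$, which is bounded. The only other
contribution is the trace of the linear map
\[
 \mathcal T:\Delta\mapsto-J\,(\partial_\Delta\cQ)\,J,
\]
where $\cQ$ depends on $Y$ through $\hat\psi$. Every matrix in the range of
$\mathcal T$ annihilates $\hat\psi$. If $\Delta\hat\psi=0$, then $J+h\Delta$ is
positive semidefinite with the same kernel for $h$ small, so
$\mathcal T\Delta=0$. Thus $\mathcal T^2=0$ and its trace vanishes.

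We conclude by a classical volume argument (cf.\ \cite{Aiz}). Fix a compact set
of initial conditions, a horizon $\tau$ and one compact piece. The solutions
stay in a compact subset of $\cO$ and have bounded speed. Suppose one of them
first meets $\mathcal Z$ in that piece, during $(kh,(k+1)h]$. At time $kh$ it
lies within $O(h)$ of the piece, in a set of volume $O(h^2)$. By Liouville's
formula the corresponding initial conditions have measure $O(h^2)$. Summing
over $k\leq\tau/h$ gives $O(h)$, and $h$ is arbitrary. So almost no solution
reaches $\mathcal Z$. This property does not depend on $\mu(0)$, and Fubini's
theorem ends the proof.
\end{IEEEproof}

\subsection{First order approximation}

Suppose that $\fn=0$, that $Q\succeq c^{-1}I$, and that a bound
$|X(t)|\leq\bar X$ is known. Let $\check\psi$ be obtained from $\hat\psi$ by
projecting $\hat d$ on the ball of radius $\bar X+1$. In the information form,
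define $B$ with $\check\psi$ and take $\cQ=BB^T+\check\psi\check\psi^T$. Since
$J\hat\psi=0$, this changes nothing while $|\hat d|\leq\bar X+1$.

Feed this filter with $u+w$, where $w(t)\in\fg$, and with erroneous values
$\alpha_i',\beta_i'$, all errors being at most $\nu$. The output noise is
$v_i=R^T(\alpha'_i-m_i\cdot X)-\beta'_i$. With coefficients evaluated on the
true trajectory, and $S=H^TN^{-1}H$, the Kalman--Bucy filter on $\fa$ has the
covariance and error
\begin{align*}
 \ddt\bar P&=\Lambda\bar P+\bar P\Lambda^T+Q-\bar PS\bar P, & \bar P(0)&=I,\\
 \ddt\bar\xi&=(\Lambda-\bar PS)\bar\xi-w-\bar PH^TN^{-1}v, & \bar\xi(0)&=0 .
\end{align*}
If $Q$ and $N$ do not couple real and imaginary parts, then $\bar\xi\in\fg$ is
the error of the Kalman--Bucy filter of \eqref{lin:eq}. It is also the
linearized error of the IEKF.

\begin{thm}\label{opt:thm}
Under these assumptions and \eqref{O:eq}, there are $t_0,\nu_0,\gamma>0$,
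independent of the initial condition, with the following property. For
$\nu\leq\nu_0$ and $t\geq t_0$ the filter obeys \eqref{filter:eq}, and for the
appropriate sign of $\hat\psi$ the error $\xi=2\pi(\hat\psi^{-1}\psi_*)$
satisfies
\[
 |\xi(t)-\bar\xi(t)|\leq c\,(\nu^2+e^{-\gamma t}).
\]
\end{thm}
\begin{IEEEproof}
Since $\check\psi$ and $\psi_*$ are bounded, $c^{-1}I\preceq\cQ\preceq cI$ in
the error frame. There the noise adds $\frac12\eta w$ to $\Lambda\eta$, and it
changes $H$ by $O(\nu)$ by \eqref{leib2:eq}. So theorem \ref{rob:thm} applies.
Put $\rho=\nu+e^{-\gamma t}$. For $t_0$ large and $\nu_0$ small, the projection
is inactive, \eqref{filter:eq} holds, $c^{-1}I\preceq P\preceq cI$, and
$\xi,z,\delta=O(\rho)$. We choose the sign so that $\eta_0=1+O(\rho^2)$. With
the noise included, \eqref{err:eq} becomes
\begin{equation}\label{first:eq}
 \dot\xi=\Lambda\xi-\delta-w+O(\rho^2),\qquad z=H\xi+v+O(\rho^2).
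\end{equation}
Moreover $P$ satisfies the equation of $\bar P$ up to $O(\rho)$, so
\[
 \ddt(P-\bar P)=(\Lambda-PS)(P-\bar P)+(P-\bar P)(\Lambda-\bar PS)^T+O(\rho).
\]
The linear system on $\fa$ is bounded, uniformly controllable, and uniformly
observable by lemma \ref{obs:lem}. Hence $c^{-1}I\preceq\bar P\preceq cI$
\cite{KB}. As $Q\succeq c^{-1}I$ and $\rho$ is small, $P^{-1}$ and
$\bar P^{-1}$ are strict quadratic Lyapunov functions for $\Lambda-PS$ and
$\Lambda-\bar PS$. Both are therefore uniformly exponentially stable, and
$P-\bar P=O(\rho)$ after decreasing $\gamma$. Then
$\delta=\bar PH^TN^{-1}(H\xi+v)+O(\rho^2)$. By \eqref{first:eq},
$\ddt(\xi-\bar\xi)=(\Lambda-\bar PS)(\xi-\bar\xi)+O(\rho^2)$, and the bound
follows after decreasing $\gamma$ once more.
\end{IEEEproof}

\section{Brief examples}\label{ex:sec}

\subsection{Inertial navigation and SLAM}
For GNSS-aided navigation, $X=(v,p)$ with $\dot R=R\omega^\times$,
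$\dot v=Ra+g$, $\dot p=v$, and $p$ is measured. Let $f=Ra$. In
\eqref{lin:eq} the vector $\Theta=R\theta$ is constant, and $y=RH\xi$ obeys
$\ddot y=\Theta\times f$. Suppose that $\dot f$ is bounded and that
$\int_t^{t+T}|\Theta\times f|^2\geq c^{-1}|\Theta|^2$ for all $t$ and $\Theta$.
This inequality passes to uniform limits of translates of $f$, and it shows
that $y=0$ on a window forces $\xi=0$. By the Arzel\`a--Ascoli theorem,
\eqref{O:eq} holds with $\fn=0$. So the filter converges from every initial
attitude, velocity and position. Its covariance is $11\times11$, against
$9\times9$ for the IEKF.

For SLAM with odometry, $X=(p,p_1,\dots,p_n)$ with $\dot R=R\omega^\times$,
$\dot p=Ra$ and $\dot p_i=0$. One measures $\beta_i=R^T(p_i-p)$ when landmark
$i$ is visible, and sets $\alpha_i,\beta_i,m_i$ to zero otherwise. The vectors
$h_i=\theta\times R^T(p_i-p)+\zeta_0-\zeta_i$ are the linearized outputs at
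times of visibility. They satisfy $\dot h_i=h_i\times\omega$, so their norms
are constant, and adding $h_i$ to each $\zeta_i$ cancels them all. Thus
\eqref{O:eq} holds as soon as each landmark is seen during a fixed fraction of
every window of length $T$. The pose and the map then converge, up to a rigid
motion, from every initial guess. No process noise on the landmarks is needed.

\subsection{A false lock of the IEKF}
A body spins about its third axis, and one of its other axes is observed from
the fixed frame, as with two GNSS antennas:
\begin{equation}\label{spin:eq}
 \dot R=Re_3^\times,\qquad\alpha=Re_1,\qquad N=I,\qquad
 Q=\operatorname{diag}(\tfrac54,\tfrac54,100).
\end{equation}
Here $\Lambda\theta=(\theta_2,-\theta_1,0)$ and
$H^TH=\operatorname{diag}(0,1,1)$. This pair is observable, so all of theorem
\ref{main:thm} applies.

\begin{prop}
For \eqref{spin:eq} and every $P(0)\succ0$, there is a non-empty open set of
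initial estimates from which the error of the left IEKF converges to a half
turn.
\end{prop}
\begin{IEEEproof}
The IEKF is $\ddt\hat R=\hat R(e_3+\delta)^\times$ with
$\delta=P(e_1\times\eta e_1)$, where $\eta=\hat R^TR$. Hence
\[
 \dot\eta=(\eta e_3-e_3-\delta)^\times\eta .
\]
Its Riccati equation $\dot P=\Lambda P+P\Lambda^T+Q-PH^THP$ does not involve
$\eta$. By the linear theory \cite{KB}, $P(t)$ tends to the unique positive
definite equilibrium, which is exponentially stable. Substitution shows that
this equilibrium is
\[
 P_\infty=\begin{pmatrix}9/4&-1/2&0\\-1/2&3/2&0\\0&0&10\end{pmatrix}.
\]
With this gain and $y=\eta e_1$, we have $\delta=(y_3/2,-3y_3/2,10y_2)$. Let
$k=\sqrt{24}/5$, and let $\eta_*$ be the half turn with $\eta_*e_3=-e_3$ and
$\eta_*e_1=(k,-1/5,0)$. There $\delta=-2e_3$, so $\eta_*$ is an equilibrium.
Setting $\eta=\exp(\vartheta^\times)\eta_*$ gives, to first order,
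\[
 \dot\vartheta=\begin{pmatrix}1/10&k/2-1&0\\7/10&-3k/2&0\\0&0&-10k
 \end{pmatrix}\vartheta .
\]
The upper block has trace $1/10-3k/2<0$ and determinant $7/10-k/2>0$. So
$(\eta_*,P_\infty)$ is an exponentially stable equilibrium of the cascade. For
$t$ large, its basin contains $(\eta,P(t))$ for all $\eta$ near $\eta_*$. The
map $\eta(0)\mapsto\eta(t)$ is a diffeomorphism of $\mathrm{SO}(3)$, which
gives the open set.
\end{IEEEproof}

\subsection{Gyroscope biases}
An unknown constant bias on $\omega$ takes the system out of the class
\eqref{dyn:eq}. Theorem \ref{main:thm} then fails for every possible filter.

\begin{prop}
For $K=0$ with an unknown constant gyroscope bias, there are two trajectories
which produce the same measurements, have uniformly observable linearizations,
and stay a quarter turn apart.
\end{prop}
\begin{IEEEproof}
Let $E_t=\exp(te_3^\times)$ and $k_\pm=e_1\pm e_3$. Let $Z$ be the quarter turn
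about $e_2$ with $Zk_-=k_+$. Put $R_+=\exp(tk_+^\times)E_t$ and
$R_-=\exp(tk_+^\times)ZE_t$. Their angular velocities are
$\omega_\pm=E_t^Tk_\pm+e_3$, so with biases $0$ and $2e_3$ they give the same
gyroscope readings. For $\beta=E_t^Te_2$ they also give the same
$\alpha=R_\pm\beta$.

Let $b$ be the bias error and $\vartheta=E_t\theta$. The linearizations are
$\dot\vartheta=\vartheta\times k_\pm-E_tb$, $\dot b=0$, with output
$\vartheta\times e_2$. If the output vanishes then
$\langle k_\pm,\vartheta\rangle=0$, so $\langle k_\pm,E_tb\rangle=0$ for all
$t$, and $b=0$. Then $\dot\vartheta=\vartheta\times k_\pm$ is both parallel and
orthogonal to $e_2$, so $\vartheta=0$. These systems are observable and
periodic, hence uniformly observable.
\end{IEEEproof}

\section{Conclusion}

For the group-affine navigation systems \eqref{dyn:eq}--\eqref{out:eq}, the
analogy with the linear case which motivated \cite{BMR} holds globally.
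Observability of the linearization is enough for a single invariant filter to
converge from every initial condition while keeping the Kalman gains near the
true state. The IEKF does not have this property, but the corrected equations
\eqref{filter:eq} do, in information form. Theorems \ref{gen:thm} and
\ref{rob:thm} apply on any group with an observable linear lift. It remains
open to determine all the groups and outputs for which, as in lemma
\ref{obs:lem}, such a lift costs no observability.

\end{document}
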